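# Deforming residual intersections by lifting Koszul cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassanzadeh and Vasconcellos proved that, in a Cohen–Macaulay local ring, every $s$-residual intersection of an ideal $I$ with $s\le \operatorname{ht}I+1$ deforms to the generic one. We give a short proof using only textbook properties of the Koszul complex. It works over any Noetherian local ring. The same argument proves their results for arbitrary $s$ under weaker hypotheses.

## 1. Statements and previous work

Let $(R,\mathfrak m)$ be a Noetherian local ring, and let
$$I=(f_1,\dots,f_r),\qquad a_j=\sum_i c_{ij}f_i,\qquad \mathfrak a=(a_1,\dots,a_s),\qquad J=\mathfrak a:I\neq R .$$
The ideal $J$ is an *$s$-residual intersection* of $I$ if $\operatorname{grade}J\ge s\ge \operatorname{grade}I$.

Take indeterminates $U_{ij}$ and put $x_{ij}=U_{ij}-c_{ij}$. The only maximal ideal of $R[U]$ containing the sequence $\mathbf x=(x_{ij})$ is $\mathfrak n=(\mathfrak m,\mathbf x)$. Set
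$$T=R[U]_{\mathfrak n},\qquad a'_j=\sum_i U_{ij}f_i,\qquad \mathfrak a'=(a'_1,\dots,a'_s)T,\qquad J'=\mathfrak a':_T IT .$$
Thus $J'$ is the *generic $s$-residual* of $\mathbf f$, localized at $\mathfrak n$. The sequence $\mathbf x$ is $T$-regular. Let $\rho:T\to T/(\mathbf x)=R$ be the reduction map. To show that $(T,J')$ is a *deformation* of $(R,J)$, we prove
$$\rho(J')=J\quad\text{and}\quad \mathbf x\text{ is regular on }T/J'. \tag{D}$$

### Known results

Huneke and Ulrich proved that links of Cohen–Macaulay ideals in Gorenstein local rings deform to the generic link [HU1, Proposition 2.14]. The main theorem of Hassanzadeh and Vasconcellos [HV, Corollary 4.8] imposes no condition on $I$:

> If $R$ is Cohen–Macaulay and $J$ is an $s$-residual intersection with $s\le\operatorname{ht}I+1$, then $(T,J')$ is a deformation of $(R,J)$.

In [HV, Corollary 4.9] they obtain the same conclusion for arbitrary $s$ in two cases:

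- $I$ satisfies $\mathrm{SD}_1$, a strengthening of sliding depth;
- $I$ satisfies $G_s$, is weakly $(s-2)$-residually $S_2$, and satisfies a depth condition $\mathrm{SDC}_1$ on some of its Koszul cycles.

Theirs is the only proof I know in this generality. It first deforms an auxiliary ideal $\operatorname{Kitt}(\mathfrak a,I)\subseteq J$, using the residual approximation complexes of [H1], their acyclicity, and a further spectral sequence. It then estimates the height of $J'$. Finally it identifies both $J$ and $J'$ with Kitt ideals by theorems of Bouça–Hassanzadeh [BoH] and Tarasova [T].

### What is new

We replace all of these steps by one elementary criterion. Write $H_q=H_q(\mathbf a;R)$ for the Koszul homology of $\mathbf a$.

**Theorem A.** *Statement* (D) *holds provided that*
$$0:_{H_q}J=0\quad\text{for all } q\ge1. \tag{$*$}$$

**Theorem B.** *Suppose $\operatorname{grade}J\ge s$. Then $(*)$, and hence* (D), *holds in each of the following cases.*

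- **(a)** *$s\le \operatorname{grade}I+1$.*
- **(b)** *$R$ is Cohen–Macaulay and $I$ has sliding depth.*
- **(c)** *$R$ is Cohen–Macaulay, and $I$ satisfies $G_s$ and is weakly $(s-2)$-residually $S_2$.*

Case (a) is the main theorem of [HV], without the Cohen–Macaulay hypothesis. **Its complete proof is Section 2.** Cases (b) and (c), treated in Sections 3 and 4, contain [HV, Corollary 4.9]. They weaken $\mathrm{SD}_1$ to sliding depth and remove $\mathrm{SDC}_1$.

Section 2 uses two textbook facts.

- **(K1)** If $\mathfrak a$ contains an $R$-regular sequence $\mathbf b$ of length $m$, then $H_q=0$ for $q>s-m$, and $H_{s-m}\cong\operatorname{Hom}(R/\mathfrak a,R/(\mathbf b))$ [BrH, 1.6.16].
- **(K2)** Let $M$ be a finite module over a Noetherian local ring and $\mathbf x$ a sequence in the maximal ideal. Then $\mathbf x$ is $M$-regular if and only if $H_1(\mathbf x;M)=0$, and in that case $H_i(\mathbf x;M)=0$ for all $i\ge1$ [BrH, 1.6.19]. We regard every sequence as regular on the zero module.

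## 2. Proof of the main theorem

The idea is that elements of $J$, and relations on $\mathbf a$, are top coefficients of cycles in the Koszul complex of the longer sequence $\mathbf a,\mathbf f$. Such cycles lift to $T$ by a change of variables.

Let $A=K(\mathbf a;R)\subseteq C=K(\mathbf a,\mathbf f;R)$ be the Koszul algebras, with exterior generators $u_j,e_i$ satisfying $\partial u_j=a_j$ and $\partial e_i=f_i$. Each element of $C$ is uniquely a sum $\sum_L\alpha_Le_L$, where $L\subseteq\{1,\dots,r\}$, $\alpha_L\in A$, and $e_L$ is the ordered product of the $e_i$ with $i\in L$. Let
$$\pi:C_{r+q}\longrightarrow A_q$$
take the coefficient of $e_1\cdots e_r$. This map commutes with $\partial$.

**Lemma 1.** *Let $q\ge0$, and suppose $0:_{H_j}J=0$ for all $j>q$. Then the image of $\pi_*:H_{r+q}(C)\to H_q$ is $0:_{H_q}I$.*

*Proof.* Let $Q_p$ be the quotient of $C$ by the subcomplex $\bigoplus_{|L|<p}Ae_L$. Then $\pi$ is the composite
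$$C=Q_0\to Q_1\to\dots\to Q_r=A\,e_1\cdots e_r.$$
The kernel of $Q_p\to Q_{p+1}$ is a direct sum of $\binom rp$ copies of $A$, shifted by $p$. For $n=r+q$ and $0\le p<r$ we therefore have exact sequences
$$H_{n+1}(Q_{p+1})\xrightarrow{\ \delta'\ }H_{n-p}^{\binom rp}\longrightarrow H_n(Q_p)\longrightarrow H_n(Q_{p+1})\xrightarrow{\ \delta\ }H_{n-p-1}^{\binom rp}. \tag{1}$$

Let $t\in J$. Since $tf_i\in\mathfrak a$, we can write $tf_i=\partial v_i$ with $v_i\in A_1$. After inverting $t$, the elements $\varepsilon_i=e_i-v_i/t$ are cycles. Their products $\varepsilon_L$ differ from $e_L$ by terms involving fewer $e$'s. Hence $(Q_p)_t=\bigoplus_{|L|\ge p}A_t\varepsilon_L$ as a complex, and $(Q_p)_t\to(Q_{p+1})_t$ splits. So $\delta$ and $\delta'$ vanish after inverting any $t\in J$. Their images are therefore killed by a power of $J$.

If $p\le r-2$, then $n-p-1>q$, and the hypothesis forces $\delta=0$. Thus $H_n(C)\to H_n(Q_{r-1})$ is onto. If $p=r-1$, then $\delta:H_q\to H_q^r$ is the map $h\mapsto(\pm f_ih)_i$, whose kernel is $0:_{H_q}I$. ∎

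**Proof of Theorem A.**

*Step 1: lifting.* Let $C'=K(\mathbf a',\mathbf f;T)$, with generators again called $u_j,e_i$, and let $\pi'$ be its top coefficient map. Reduction modulo $\mathbf x$ gives $\rho:C'\to C$, and $\rho\pi'=\pi\rho$. Define an $R$-algebra map
$$\sigma:C\to C',\qquad e_i\mapsto e_i,\qquad u_j\mapsto u_j-\sum_i x_{ij}e_i .$$
It commutes with the differentials because $a'_j-\sum_ix_{ij}f_i=a_j$. Also $\rho\sigma=\mathrm{id}$.

Let $q\ge0$ and $h\in 0:_{H_q}I$. By Lemma 1, $h=[\pi w]$ for a cycle $w$ of $C$. The class
$$h'=[\pi'\sigma w]\in H_q(\mathbf a';T)$$
reduces to $h$. Moreover $Ih'=0$, since $I$ kills the homology of $C'$.

For $q=0$, this says that $J'/\mathfrak a'\to J/\mathfrak a$ is onto. Hence $\rho(J')=J$.

For $q=1$, we have $JIH_1\subseteq\mathfrak aH_1=0$, so $IH_1=0$ by $(*)$. Thus every class in $H_1$ lifts. Koszul boundaries lift as well, so every relation on $\mathbf a$ lifts to a relation on $\mathbf a'$.

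*Step 2: regularity.* We use a standard observation.

> (†) Let $N\subseteq M$ be finite $T$-modules. If $\mathbf x$ is $M$-regular and $N/\mathbf xN\to M/\mathbf xM$ is injective, then $\mathbf x$ is $N$-regular.

Indeed, the long exact sequence of Koszul homology gives $H_1(\mathbf x;M/N)=0$. By (K2), $H_2(\mathbf x;M/N)=0$, and therefore $H_1(\mathbf x;N)=0$.

Suppose $\sum b_ja'_j\in(\mathbf x)$. Then $(\rho b_j)_j$ is a relation on $\mathbf a$, so it lifts to a relation $(b'_j)_j$ on $\mathbf a'$. Hence
$$\sum b_ja'_j=\sum(b_j-b'_j)a'_j\in\mathbf x\mathfrak a'.$$
Thus $H_1(\mathbf x;T/\mathfrak a')\cong(\mathfrak a'\cap(\mathbf x))/\mathbf x\mathfrak a'=0$, and $\mathbf x$ is regular on $T/\mathfrak a'$.

Now consider the injection
$$T/J'\hookrightarrow (T/\mathfrak a')^r,\qquad 1\mapsto(f_1,\dots,f_r).$$
Since $\rho(J')=J$, its reduction modulo $\mathbf x$ is the injection $R/J\hookrightarrow(R/\mathfrak a)^r$. By (†), $\mathbf x$ is regular on $T/J'$. ∎

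**Proof of Theorem B(a).** We may assume $s\ge1$. Since $IJ\subseteq\mathfrak a$,
$$\operatorname{grade}\mathfrak a\ge\min\{\operatorname{grade}I,\operatorname{grade}J\}\ge s-1.$$
Choose a regular sequence $\mathbf b$ of length $s-1$ in $\mathfrak a$. By (K1), $H_q=0$ for $q\ge2$, and $H_1$ embeds in $R/(\mathbf b)$. Since $\mathbf b\subseteq J$ and $\operatorname{grade}J\ge s$, the ideal $J$ contains a nonzerodivisor on $R/(\mathbf b)$. This gives $(*)$. ∎

The main theorem is now proved. The next two sections verify $(*)$ for larger $s$.

## 3. Sliding depth

Let $R$ be Cohen–Macaulay of dimension $d$, and put $g=\operatorname{ht}I$. The ideal $I$ has *sliding depth* if
$$\operatorname{depth}H_i(\mathbf f;R)\ge d-r+i\quad\text{for all }i,$$
where the zero module has infinite depth. Condition $\mathrm{SD}_1$ requires depth at least $\min\{d-g,\ d-r+i+1\}$. It implies sliding depth, because $H_i(\mathbf f;R)=0$ for $i>r-g$.

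Hassanzadeh and Naéliton [HN] recognized the role of the modules $H_q$ in this setting. Assuming also that $\operatorname{depth}R/I\ge d-s$, they proved that $\mathfrak a$ has sliding depth and that $IH_q=0$ for $q\ge1$. What we need follows directly from (1).

**Proof of Theorem B(b).** For a finite module $M$ write $\gamma(M)=\operatorname{grade}(J,M)$, with $\gamma(0)=\infty$. Ischebeck's inequality [M, Theorem 17.1] states that $\gamma(M)\ge\operatorname{depth}M-\dim R/J$. Since $\dim R/J\le d-s$, it gives
$$\gamma(H_i(\mathbf f;R))\ge s-r+i.$$

Put $\zeta_j=\sum_ic_{ij}e_i$. The elements $\eta_j=u_j-\zeta_j$ are cycles, so
$$C=\bigoplus_{L\subseteq\{1,\dots,s\}}\eta_L\,K(\mathbf f;R) \tag{2}$$
as a complex. Thus $H_{r+q}(C)$ is a direct sum of modules $H_i(\mathbf f;R)$ with $i\ge r+q-s$. It follows that $\gamma(H_{r+q}(C))\ge q$.

We prove $\gamma(H_q)\ge q$ for all $q\ge1$ by descending induction. This implies $(*)$. The claim is trivial for $q>s$. Fix $q\ge1$ and assume it for all larger indices. Lemma 1 gives an exact sequence
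$$0\to E\to H_{r+q}(C)\to N\to0,\qquad N=0:_{H_q}I.$$
In (1) we always have $n-p>q$, so the maps $\delta'$ vanish too. Hence $E$ has a finite filtration whose factors are copies of the $H_j$ with $j>q$. By the depth lemma, $\gamma(E)\ge q+1$, and then $\gamma(N)\ge q\ge1$.

Suppose some $\mathfrak p\in\operatorname{Ass}H_q$ contains $J$. If $\mathfrak p\supseteq I$, then $\mathfrak p\in\operatorname{Ass}N$, contradicting $\gamma(N)\ge1$. Otherwise $\mathfrak a_{\mathfrak p}=J_{\mathfrak p}$ has grade at least $s$, so $(H_q)_{\mathfrak p}=0$ by (K1), again a contradiction.

Hence $0:_{H_q}J=0$. Since $JIH_q=0$, we get $IH_q=0$. So $H_q=N$ and $\gamma(H_q)\ge q$. ∎

## 4. Residually $S_2$ ideals

Let $R$ be Cohen–Macaulay and $g=\operatorname{ht}I$. We recall the definitions, with $\mu$ denoting the minimal number of generators.

- $I$ satisfies $G_s$ if $\mu(I_{\mathfrak p})\le\operatorname{ht}\mathfrak p$ for all primes $\mathfrak p\supseteq I$ of height less than $s$.
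- An $i$-residual intersection $K$ of $I$ is *geometric* if $\operatorname{ht}(I+K)\ge i+1$.
- $I$ is *weakly $(s-2)$-residually $S_2$* if $R/K$ satisfies Serre's condition $S_2$ for every geometric $i$-residual intersection $K$ with $g\le i\le s-2$.

Put $\mathfrak a_i=(a_1,\dots,a_i)$ and $J_i=\mathfrak a_i:I$. Lemma 2 and Claim 1 below are standard Artin–Nagata arguments; compare [AN], [U] and [CEU]. We include proofs for completeness.

**Lemma 2.** *Suppose $I$ satisfies $G_s$ and $\operatorname{ht}J\ge s$. After an invertible linear change of $\mathbf a$, we have $\operatorname{ht}J_i\ge i$ for $0\le i\le s$, and $\operatorname{ht}(I+J_i)\ge i+1$ for $0\le i<s$.*

*Proof.* Let $X$ be the set of primes of height less than $s$. For $\mathfrak p\in X$ we have $\mathfrak a_{\mathfrak p}=I_{\mathfrak p}$. Put $w(\mathfrak p)=\operatorname{ht}\mathfrak p$ if $\mathfrak p\supseteq I$, and $w(\mathfrak p)=\operatorname{ht}\mathfrak p+1$ otherwise. It suffices to arrange that
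$$\mu\big((\mathfrak a/\mathfrak a_i)_{\mathfrak p}\big)\le\max\{0,\ w(\mathfrak p)-i\}\qquad(\mathfrak p\in X), \tag{3}$$
since then no $\mathfrak p\in X$ with $w(\mathfrak p)\le i$ contains $J_i$.

For $i=0$, (3) follows from $G_s$. Assume (3) for some $i<s$, and put $M=\mathfrak a/\mathfrak a_i$. Call $\mathfrak p\in X$ *critical* if $\mu(M_{\mathfrak p})=w(\mathfrak p)-i>0$. The sets $Y_k=\{\mathfrak q:\mu(M_{\mathfrak q})\ge k\}$ are closed. By (3), a critical prime is minimal in $Y_k$ or in $Y_k\cap V(I)$, where $k=\mu(M_{\mathfrak p})\le s$. So there are finitely many critical primes. List them as $\mathfrak p_1,\dots,\mathfrak p_m$ in order of nonincreasing height.

For $l=1,\dots,m$ in turn, do the following. If $a_{i+1}$ vanishes in $M\otimes k(\mathfrak p_l)$, choose $j>i+1$ such that $a_j$ does not. Then replace $a_{i+1}$ by $a_{i+1}+\lambda a_j$, where $\lambda\in\bigcap_{h<l}\mathfrak p_h$ and $\lambda\notin\mathfrak p_l$. At the end, $a_{i+1}$ is a minimal generator of $M$ at every critical prime. This gives (3) for $i+1$. ∎

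**Proof of Theorem B(c).** Choose $\mathbf a$ as in Lemma 2. This does not change the $H_q$ up to isomorphism.

For $0\le i\le s-2$, the ring $R/J_i$ satisfies $S_2$. If $i\ge g$, this is the hypothesis. If $i<g$, then $IJ_i\subseteq\mathfrak a_i$ shows that $\mathfrak a_i$ is a complete intersection of height $i$, and hence $J_i=\mathfrak a_i$.

*Claim 1. For $0\le i\le s-1$, the associated primes of $R/\mathfrak a_i$ have height at most $i$.*

This holds for $i=0$. Assume it for some $i\le s-2$. Then $J_{i+1}$ contains a nonzerodivisor on $R/\mathfrak a_i$. Since $J_{i+1}I\,(\mathfrak a_i:a_{i+1})\subseteq\mathfrak a_i$, we get $\mathfrak a_i:a_{i+1}=J_i$. So the sequence
$$0\to R/J_i\xrightarrow{\ a_{i+1}\ }R/\mathfrak a_i\to R/\mathfrak a_{i+1}\to0$$
is exact. In particular, the associated primes of $R/J_i$ have height at most $i$.

Localize at a prime of height at least $i+2$. The left term is zero or has dimension at least $2$, so it has depth at least $2$ by $S_2$. The middle term has positive depth. Hence so does the right term, which proves the claim.

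*Claim 2. For $0\le i\le s$ and $q\ge1$, the associated primes of $H_q(a_1,\dots,a_i)$ have height less than $i$.*

This is vacuous for $i=0$. Assume it for some $i\le s-1$. The modules $H_q(a_1,\dots,a_i)$ with $q\ge1$ are killed by $J_iI$. Since $\operatorname{ht}J_i\ge i$, they are killed by $I$, and in particular by $a_{i+1}$. The Koszul long exact sequence therefore gives exact sequences
$$0\to H_q(a_1,\dots,a_i)\to H_q(a_1,\dots,a_{i+1})\to H_{q-1}(a_1,\dots,a_i)\qquad(q\ge1).$$
The associated primes of the outer terms have height at most $i$, by induction and, when $q=1$, by Claim 1. This proves Claim 2.

Since $\operatorname{ht}J\ge s$, the case $i=s$ of Claim 2 gives $(*)$. ∎

## 5. Two complements

Nothing above depends on this section.

### The relation to Kitt ideals

In [BoH], $\operatorname{Kitt}(\mathfrak a,I)$ is defined as the submodule of $K_r(\mathbf f;R)=R$ spanned by the products $\zeta_Lz$, where $z$ is a cycle of $K(\mathbf f;R)$ of degree $r-|L|$. The identification of this ideal with $J$ is an input to [HV]. Here it is a consequence of Lemma 1.

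**Corollary 3.** *If $(*)$ holds, then $\operatorname{Kitt}(\mathfrak a,I)=J$.*

*Proof.* By (2), the cycles in $C_r$ are spanned by the products $\eta_Lz$ with $z$ as above. On $C_r$, the map $\pi$ sets every $u_j$ to zero, so it sends $\eta_Lz$ to $\pm\zeta_Lz$. Hence $\operatorname{Kitt}(\mathfrak a,I)=\pi(Z_r(C))$. This ideal contains each $a_j=\pi\partial(u_je_1\cdots e_r)$. By Lemma 1, its image in $R/\mathfrak a$ is $J/\mathfrak a$. ∎

In particular, the equality holds for residual intersections under sliding depth. This was conjectured in [HN, Conjecture 5.9] and proved under $\mathrm{SD}_1$ in [BoH], building on [CNT].

Suppose that $R$ is Cohen–Macaulay, $I$ has positive height and sliding depth, and $J$ is an $s$-residual intersection. Hassanzadeh showed that the "disguised residual intersection" is then Cohen–Macaulay of height $s$ [H1, Theorem 2.11], and [BoH] shows that this ideal is $\operatorname{Kitt}(\mathfrak a,I)$. Together with these two results, Corollary 3 shows that $R/J$ is Cohen–Macaulay. This is the sliding depth case of [HU2, Question 5.7], which is recorded as unsolved in [H2].

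### Some hypothesis is needed when $s=\operatorname{ht}I+2$

Let $k$ be a field, and take
$$R=k[[X_1,\dots,X_4]]/(X_1X_3,\,X_2X_4),\qquad f=X_1X_2+X_3X_4,\qquad I=(f).$$
Then $\operatorname{ht}I=0$ and $0:f=(X_1,X_2)\cap(X_3,X_4)$. Put $c_1=X_1-X_3$, $c_2=X_2-X_4$ and $a_j=c_jf$. The ideal $J=(c_1,c_2)+(0:f)$ is $\mathfrak m$-primary, so it is a $2$-residual intersection.

Here $J'=(U_1,U_2)+(0:f)T$, so $T/J'\cong R/(0:f)$ has depth $1$. A deformation would require a regular sequence on $T/J'$ of length $\dim T-\dim R=2$. So $(T,J')$ is not a deformation of $(R,J)$.
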